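\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}

\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Fr{Fr}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\covol{covol}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Op}{\mathrm{O}^+}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\title{Asymptotically geodesic hypersurfaces in non-arithmetic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Closed hypersurfaces $S_n$ of a hyperbolic manifold are \emph{asymptotically geodesic} when their second fundamental forms go to zero in the supremum norm. Above dimension three, examples not homotopic to totally geodesic hypersurfaces were known only in arithmetic manifolds. We construct them in closed non-arithmetic manifolds of every dimension $d\geq 4$. The construction applies to the hybrids of Gromov and Piatetski-Shapiro, to the manifolds of Agol and Belolipetsky-Thomson, and more generally to every closed hyperbolic manifold that can be folded into an arithmetic one. The hypersurfaces can be chosen to be minimal and to equidistribute. As an application, a question of Al Assal and Lowe has a positive answer for a family of commensurability classes with the same growth type as the family of all classes.
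\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed hyperbolic $d$-manifold. Closed immersed hypersurfaces $S_n$ of $M$ are called \emph{asymptotically geodesic} when $\|\II_{S_n}\|_{L^\infty}\to 0$. For $d=3$, the theorem of Kahn-Markovi\'c provides many such sequences in every $M$ \cite{KM}. Al Assal and Lowe asked what happens for $d\geq 4$: does $M$ contain, for each $\eps>0$, a closed essential hypersurface with principal curvatures bounded by $\eps$ that is not homotopic to a totally geodesic one \cite[Question 2]{AL}?

Han and Jiang showed that it does when $M$ is arithmetic of simplest type, by splicing totally geodesic hypersurfaces that meet at a small angle \cite{HJ}. Their method needs infinitely many closed totally geodesic hypersurfaces, and Bader-Fisher-Miller-Stover proved that only arithmetic manifolds have that many \cite{BFMS}. To our knowledge, the question was open for every non-arithmetic manifold of dimension at least four.

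In this article we answer it positively for the two classical constructions of closed non-arithmetic manifolds in all dimensions (Theorem \ref{main}). In particular, the arithmeticity theorem of \cite{BFMS} has no analogue for asymptotically geodesic hypersurfaces in any dimension. Both constructions fall under a general criterion (Theorem \ref{fold}), which also yields equidistributing submanifolds of every intermediate dimension (Theorem \ref{equi}).

Two rigidity theorems might have suggested the opposite answer. Asymptotically geodesic hypersurfaces that are not homotopic to totally geodesic ones become dense in the Grassmann bundle \cite{AL}, \cite{HJ}, so in a hybrid they have to cross the gluing locus at nearly every angle. On the other hand, Fisher-Lafont-Miller-Stover showed that a closed totally geodesic hypersurface can pass between two incommensurable arithmetic pieces only at a right angle \cite{FLMS}. Our hypersurfaces are obtained from ones that are totally geodesic in each piece. So this angle rigidity disappears once an arbitrarily small bend is allowed.

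\subsection{Existence of asymptotically geodesic hypersurfaces in non-arithmetic manifolds}

A \emph{hybrid} is made by cutting arithmetic manifolds along copies of a common totally geodesic hypersurface and gluing the pieces by the identity of that hypersurface. The construction is due to Gromov and Piatetski-Shapiro \cite{GPS}, and was extended to many pieces by Raimbault \cite{Ra} and Gelander-Levit \cite{GL}. The manifolds with short systole of Agol \cite{Ag}, Belolipetsky-Thomson \cite{BT} and Bergeron-Haglund-Wise \cite{BHW} are instead \emph{doubles of arithmetic pieces}. Section \ref{sec:examples} gives precise definitions. Submanifolds are immersed unless we say otherwise, and \emph{essential} means $\pi_1$-injective.

\begin{thm}\label{main}
Let $M$ be a closed hyperbolic manifold of dimension $d\geq 3$ that is commensurable to a hybrid or to the double of an arithmetic piece. Then for every $0<\eps<1/2$, $M$ contains a closed connected essential minimal hypersurface whose principal curvatures lie in $[-\eps,\eps]$ and which is not homotopic to a totally geodesic hypersurface. Its volume can be taken to be at most $\eps^{-A}$, where $A=A(M)$.
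\end{thm}

For $d\geq 4$ and large $x$, there are at most $x^{bx}$ hyperbolic $d$-manifolds of volume at most $x$, with $b=b(d)$ \cite{BGLM}. Only subexponentially many of their commensurability classes are arithmetic (see \cite[Section 1]{GL}). The classes covered by Theorem \ref{main} have the largest possible growth type.

\begin{cor}\label{count}
For each $d\geq 4$ there is $a>0$ such that, for all large $x$, at least $x^{ax}$ pairwise incommensurable closed non-arithmetic hyperbolic $d$-manifolds of volume at most $x$ satisfy the conclusion of Theorem \ref{main}.
\end{cor}

\subsection{Foldable manifolds}

Let $F\subset\bR$ be a totally real number field with ring of integers $\cO$. A quadratic form $q$ on an $F$-vector space $V$ is \emph{admissible} if it has signature $(D,1)$ and its other Galois conjugates are positive definite. We regard $\bH^D$ as a sheet of $\{q=-1\}$ in $V\otimes_F\bR$. For an $\cO$-lattice $L\subset V$, let $\Op(L)$ be the group of isometries of $q$ that preserve $L$ and $\bH^D$. Up to commensurability, these are the arithmetic groups of simplest type.

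Let $N$ be a nonempty, closed, embedded, totally geodesic hypersurface of $M=\Gamma\backslash\bH^d$, possibly disconnected. We call the components of its preimage in $\bH^d$ \emph{walls}, and the closures of the components of their complement \emph{chambers}.

\begin{defn*}
A \emph{folding} of $M$ along $N$ consists of a homomorphism $\rho:\Gamma\to\Op(L)$, for some $L$ as above, and a $\rho$-equivariant map $f:\bH^d\to\bH^D$ such that
\begin{itemize}
\item $f$ is an isometric embedding on each chamber, and
\item the image of each wall spans a subspace defined over $F$.
\end{itemize}
A closed hyperbolic manifold is \emph{foldable} if one of its finite covers has a folding.
\end{defn*}

There is no condition on $D$ or on the angles at which $f$ folds, and $\rho$ need not be injective.

\begin{thm}\label{fold}
The conclusion of Theorem \ref{main} holds for every foldable manifold of dimension $d\geq 3$.
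\end{thm}

To prove this, we pull back by $f$ all the hyperplanes $v^\perp$ with $v\in L$ and $\mathrm{Tr}_{F/\bQ}\,q(v)\leq T^2$. This gives closed hypersurfaces that are totally geodesic away from $N$ but sharply bent along it. What we keep from them is an exact identity: at each codimension two plane in a wall, the same number of sheets arrive from the two sides. We then show by counting lattice points that, for large $T$, the angles of these sheets have almost the same distribution on the two sides, uniformly over all such planes. So the sheets can be taken apart and glued back with very small bends.

\subsection{Equidistribution in every dimension}

Let $\Gr_kM$ be the bundle of tangent $k$-planes of $M$. An immersion $\iota:S\to M$ of a closed $k$-manifold determines a probability measure $\mu_S$ on $\Gr_kM$, the image of its normalized volume under the tangent plane map. The second fundamental form of $\iota$ is the normal part of $\nabla d\iota$.

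\begin{thm}\label{equi}
Let $M$ be a foldable $d$-manifold and let $2\leq k\leq d-1$. There are closed connected hyperbolic $k$-manifolds $S_n$ and immersions $\iota_n:S_n\to M$ such that
\[
\|\iota_n^*g_M-g_{S_n}\|_{L^\infty}+\|\nabla d\iota_n\|_{L^\infty}\to 0
\]
and $\mu_{S_n}$ converges weak-$*$ to the Liouville measure of $\Gr_kM$. If $k=d-1$, the $\iota_n$ can be taken minimal. If $M$ is non-arithmetic, only finitely many of them are homotopic to totally geodesic immersions.
\end{thm}

By contrast, the closed totally geodesic $k$-submanifolds of a non-arithmetic $M$ all lie in a finite union of proper submanifolds \cite{BFMS}.

\subsection{Beyond foldable manifolds}

We do not settle the question of Al Assal and Lowe for every $M$. We make no claim about cusped manifolds, general reflection groups, or arithmetic manifolds that are not of simplest type. Our exact identity also depends on the gluing maps respecting the integral structures of the pieces, which leaves the following test case.

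\begin{ques}
Does Theorem \ref{main} hold for arithmetic pieces glued by arbitrary isometries of their boundaries?
\end{ques}

\subsection{Related work and context}

The plan of taking all pieces up to a given size and matching them by equidistribution comes from Kahn-Markovi\'c \cite{KM}. Their pieces are pairs of pants, supplied by mixing of the frame flow. In higher dimensions that method produces surfaces, as in work of Hamenst\"adt \cite{Ha}. Our pieces are supplied by a lattice, and the matching uses no dynamics.

Bending along totally geodesic submanifolds in higher dimensions was developed by Johnson-Millson \cite{JM}, and Han-Jiang \cite{HJ} also smooth a slightly bent hypersurface. The idea of mapping a hybrid into an arithmetic manifold of higher dimension appears in \cite[Proposition 9.1]{BHW}. Equidistributing surfaces in hyperbolic 3-manifolds were constructed by Labourie \cite{La}, and connected ones by Lowe-Neves \cite{LN}. Our use of ergodicity to select connected components follows the idea of the latter.

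\subsection{Outline}

Section \ref{sec:examples} deduces Theorem \ref{main} and Corollary \ref{count} from Theorem \ref{fold}. Section \ref{sec:match} contains the matching argument. Theorem \ref{fold} is proved in Section \ref{sec:proof}, and Theorem \ref{equi} in Section \ref{sec:equi}.

\section{Examples of foldable manifolds}\label{sec:examples}

A folding restricts to any finite index subgroup, so being foldable is a commensurability invariant. Theorem \ref{main} therefore follows from Theorem \ref{fold} and the two lemmas of this section.

\subsection{Hybrids}

Let $q_0$ be an admissible form in $d$ variables with coefficients in $\cO$. Let $a_1,\dots,a_s\in\cO$ be totally positive, and put $q_i=q_0+a_it_i^2$. For $0\leq i\leq s$, let $\bH_i$ be the hyperbolic space of $q_i$, let $\Gamma_i$ be the principal congruence subgroup of level $\mathfrak n$ in $\SO_0(q_i,\cO)$, and let $X_i=\Gamma_i\backslash\bH_i$. As in \cite{GPS}, the ideal $\mathfrak n$ is chosen so that the $X_i$ are manifolds and $X_0$ embeds in each of them. Let $X^*$ be the union of $X_1,\dots,X_s$ along $X_0$.

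A \emph{hybrid} is a closed hyperbolic $d$-manifold $M$, with a hypersurface $N$ as in the introduction, that has a continuous map $M\to X^*$ of the following kind. The map sends $N$ to $X_0$, and on each piece of $M$ cut along $N$ it is a local isometry into one of $X_1,\dots,X_s$. For instance, one can cut pieces out of finite covers of the $X_i$ along lifts of $X_0$ and glue them in any pattern, compatibly with the projections to $X_0$. This includes the closed manifolds of \cite{GPS}, \cite{Ra} and \cite{GL}, with the copies of $X_0$ glued by the identity.

\begin{lem}
Hybrids are foldable.
\end{lem}

\begin{proof}
The form $q=q_0+a_1t_1^2+\dots+a_st_s^2$ is admissible. Take $L=\cO^{d+s}$ and $D=d+s-1$. The coordinate inclusions give embeddings $\bH_i\subset\bH^D$ that agree on $\bH_0$, and embeddings $\Gamma_i\subset\Op(L)$ that agree on $\Gamma_0$. By van Kampen's theorem, the latter define a homomorphism $\rho^*$ from $\Gamma^*=\pi_1X^*$ to $\Op(L)$.

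The universal cover of $X^*$ is the union of the spaces $\Gamma^*\times_{\Gamma_i}\bH_i$ along $\Gamma^*\times_{\Gamma_0}\bH_0$. It maps equivariantly to $\bH^D$ by $[\gamma,x]\mapsto\rho^*(\gamma)x$. Let $f$ be the composition of this map with a lift of $M\to X^*$. Each chamber is convex and maps by a local isometry into a translate of some $\bH_i$, so it is isometrically embedded. Each wall maps onto an $\Op(L)$-translate of $\bH_0$, whose span is defined over $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Gelander and Levit construct $x^{ax}$ pairwise incommensurable closed manifolds of volume at most $x$ from six pieces \cite[Sections 3 and 4]{GL}. The pieces are cut from finite covers of six incommensurable manifolds $X_i$ along isometric lifts of $X_0$, with $F=\bQ(\sqrt2)$. Their argument allows any choice of gluing isometries \cite[Remark 3.2]{GL}, so we may use the identity of $X_0$. The resulting manifolds are hybrids. They are non-arithmetic because they contain pieces of incommensurable arithmetic manifolds \cite{GPS}.
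\end{proof}

\subsection{Doubles}

An \emph{arithmetic piece} is a compact connected hyperbolic $d$-manifold $B$ with nonempty totally geodesic boundary that has a local isometry into an arithmetic hyperbolic $d$-manifold $X$ of simplest type.

\begin{lem}
For $d\geq 3$, the double $M$ of an arithmetic piece $B$ is foldable.
\end{lem}

\begin{proof}
Take $N=\partial B$, and let $f:\bH^d\to\bH^d$ be a lift of $M\to B\to X$. After passing to a finite cover of $M$, the induced homomorphism $\rho$ takes values in a group $\Op(L)$ commensurable with $\pi_1X$. The map $f$ is isometric on chambers. If $W$ is a wall, the subgroup of $\Op(L)$ preserving $f(W)$ and each of its sides acts cocompactly on $f(W)$. The vectors fixed by this subgroup therefore form exactly the line normal to $f(W)$. Hence that line and its orthogonal complement are defined over $F$.
\end{proof}

\section{Matching totally geodesic pieces}\label{sec:match}

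From now on, $M=\Gamma\backslash\bH^d$ is a closed manifold of dimension $d\geq3$ with a folding $(\rho,f)$ along $N$. The existence statements we want descend from finite covers. So we may assume that
\begin{itemize}
\item $\Gamma$ preserves orientation,
\item $\rho(\Gamma)$ acts trivially on $L/3L$, and
\item the chambers carry $\Gamma$-invariant signs, with adjacent chambers having opposite signs.
\end{itemize}
The last is possible because the adjacency graph of the chambers is a tree. We write $c$ for positive constants that depend only on the folding and may change from line to line.

Let $\sigma_1,\dots,\sigma_r$ be the real embeddings of $F$, with $\sigma_1$ the inclusion. For an $F$-subspace $Z\subset V$, write
\[
Z_\infty=Z\otimes_\bQ\bR=Z_1\oplus\dots\oplus Z_r,\qquad Z_j=Z\otimes_{\sigma_j}\bR .
\]
Then $L\cap Z$ is a lattice in $Z_\infty$. Let $Q$ be the quadratic form on $V_\infty$ given by the orthogonal sum of the conjugates of $q$, and let $\langle\cdot,\cdot\rangle$ be its bilinear form. It is preserved by $\rho(\Gamma)$. It has exactly one negative direction, so it is positive definite on the orthogonal complement of any point of $\bH^D\subset V_1$.

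\subsection{Tiles and seams}

We use the hyperboloid model $\bH^d\subset\bR^{d,1}$. On a chamber $C$, the map $f$ is the restriction of a linear isometric embedding $f_C:\bR^{d,1}\to V_1$. For $v\in V_\infty$, define $v_C\in\bR^{d,1}$ by $\langle v_C,x\rangle=\langle v,f_C(x)\rangle$.

Fix a large number $T$. A \emph{tile} is a pair $(C,v)$, where $C$ is a chamber, $v\in L$, $Q(v)\leq T^2$, $v_C\neq0$, and the hyperplane $v_C^\perp$ meets the interior of $C$. We attach to it a copy of the convex set
\[
P(C,v)=v_C^\perp\cap C=\{x\in C:\langle v,f(x)\rangle=0\}.
\]
Different tiles may have the same underlying set. The boundary components of $P(C,v)$ are the codimension two planes in which $v_C^\perp$ crosses the walls of $C$. The group $\Gamma$ acts on tiles by $\gamma(C,v)=(\gamma C,\rho(\gamma)v)$.

\begin{lem}\label{finite}
Let $K\subset\bH^d$ be compact. The vectors $v\in V_\infty$ with $Q(v)\leq T^2$ that are orthogonal to some point of $f(K)$ form a bounded set. In particular, only finitely many tiles meet $K$.
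\end{lem}

\begin{proof}
The form $Q$ is positive definite on $f(x)^\perp$, uniformly for $x\in K$. For the second statement, note that $L$ is discrete and that $K$ meets finitely many chambers.
\end{proof}

Let $W$ be a wall, with adjacent chambers $C^+$ and $C^-$ named by their signs. For a hyperplane $\Sigma$ of $W$, put
\[
A(\Sigma)=\big\{v\in L:\ Q(v)\leq T^2\ \text{ and }\ \{x\in W:\langle v,f(x)\rangle=0\}=\Sigma\big\}.
\]
We call $\Sigma$ a \emph{seam} if $A(\Sigma)$ is nonempty. If $v\in A(\Sigma)$, then $v_{C^+}^\perp$ and $v_{C^-}^\perp$ are hyperplanes that cross $W$ transversally along $\Sigma$. This gives the identity mentioned in the introduction:
\begin{equation}\label{exact}
\text{the tiles in $C^\pm$ with boundary component $\Sigma$ are exactly the $(C^\pm,v)$ with $v\in A(\Sigma)$.}
\end{equation}

Let $\nu$ be the unit normal to $W$ pointing into $C^+$, and let $u$ be a unit normal to $\Sigma$ in the span of $W$. The maps $f_{C^+}$ and $f_{C^-}$ agree on that span. Put $e=f_{C^\pm}(u)$ and $e^\pm=f_{C^\pm}(\nu)$, and
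\[
a(v)=\langle v,e\rangle,\qquad b^\pm(v)=\langle v,e^\pm\rangle,\qquad\theta^\pm(v)=\arctan\frac{b^\pm(v)}{a(v)} .
\]
For $v\in A(\Sigma)$ we have $a(v)\neq0$ and $v_{C^\pm}=a(v)u+b^\pm(v)\nu$. So the tile $(C^\pm,v)$ leaves $\Sigma$ in the direction
\begin{equation}\label{direction}
\pm\big(\cos\theta^\pm(v)\,\nu-\sin\theta^\pm(v)\,u\big).
\end{equation}
Joining $(C^+,v)$ to $(C^-,v')$ along $\Sigma$ thus creates a bend of angle $|\theta^+(v)-\theta^-(v')|$. The goal of this section is the following.

\begin{prop}\label{match}
There is $\alpha>0$ such that, for all large $T$ and every seam $\Sigma$, there is a permutation $\tau$ of $A(\Sigma)$ with
\[
|\theta^+(v)-\theta^-(\tau v)|\leq cT^{-\alpha}\qquad\text{for all }v\in A(\Sigma).
\]
\end{prop}

We begin by describing $A(\Sigma)$ as a set of lattice points. By the definition of a folding, $f(W)$ spans $U_1$ for some $F$-subspace $U\subset V$. Let $Y$ be its orthogonal complement for $q$, and let $\pi:V\to U$ be the orthogonal projection. The function $\langle v,f(\cdot)\rangle$ on $W$ has zero set $\Sigma$ exactly when $\pi(v)$, viewed in $U_1$, is a nonzero multiple of $e$. Since $\Sigma$ is a seam, it follows that $\bR e=\ell_1$ for an $F$-line $\ell\subset U$. With $Z=\ell\oplus Y$, we obtain
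\begin{equation}\label{ball}
A(\Sigma)=\{v\in L\cap Z:\ Q(v)\leq T^2,\ a(v)\neq0\}.
\end{equation}
The space $Z_1$ is the orthogonal complement of $f(\Sigma)$ in $V_1$. Hence $Q$ makes $Z_\infty$ a Euclidean space, and $A(\Sigma)$ is finite. The vectors $e\in\ell_\infty$ and $e^\pm\in Y_\infty$ have length one.

The \emph{covering radius} of a lattice is the largest distance from a point of its ambient space to it. There are finitely many $\Gamma$-orbits of walls, so the covering radius of $L\cap Y$ in $Y_\infty$ is at most a constant $R_0$ independent of $W$. There is no such bound for $L\cap Z$, and for this reason the proof has two cases. We set
\[
m=\dim Y_\infty=r(D+1-d),\qquad\kappa=T^{-1/(2m)},\qquad\alpha=\frac1{2mr}.
\]

\subsection{Two counting lemmas}

\begin{lem}\label{convex}
Let $\Lambda$ be a translate of a lattice in $\bR^n$ with covering radius at most $\delta\leq1$. For every convex subset $K$ of the unit ball,
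\[
\big|\covol(\Lambda)\,\#(\Lambda\cap K)-\vol K\big|\leq c_n\delta .
\]
\end{lem}

\begin{proof}
The union of the Voronoi cells of the points of $\Lambda\cap K$ differs from $K$ only within the $\delta$-neighborhood of $\partial K$. That neighborhood has volume at most $c_n\delta$, because convex subsets of the ball of radius $2$ have bounded surface area.
\end{proof}

\begin{lem}\label{sort}
Let $g^+$ and $g^-$ be functions from a finite set $A$ to an interval $I$. Suppose there are $\lambda,\delta,\eta>0$ and $G:I\to\bR$ such that
\[
\big|\lambda\,\#\{g^\pm\leq t\}-G(t)\big|\leq\delta\qquad\text{for all }t\in I,
\]
and $G(t+\eta)-G(t)>2\delta$ whenever $t,t+\eta\in I$. Then there is a permutation $\tau$ of $A$ with $|g^+-g^-\circ\tau|\leq\eta$.
\end{lem}

\begin{proof}
List the values of $g^+$ and $g^-$ with multiplicity as $x_1\leq x_2\leq\cdots$ and $y_1\leq y_2\leq\cdots$, and match $x_i$ with $y_i$. If $x_i>y_i+\eta$, then
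\[
\#\{g^+\leq y_i+\eta\}<i\leq\#\{g^-\leq y_i\}.
\]
This gives $G(y_i+\eta)-G(y_i)<2\delta$, a contradiction. The case $y_i>x_i+\eta$ is symmetric.
\end{proof}

\subsection{When some vector has a short projection to the wall}

\begin{proof}[Proof of Proposition \ref{match} if $|a(v)|<\kappa T$ for some $v\in A(\Sigma)$]
Let $z=\pi(v)$, and let $z_1,\dots,z_r$ be the lengths of its components in $\ell_1,\dots,\ell_r$. They are all positive, since $z$ is a nonzero element of $\ell$. They are all at most $T$, and $z_1=|a(v)|<\kappa T$. By Dirichlet's unit theorem, there is a unit $\omega\in\cO$ with
\[
|\sigma_j(\omega)|\,z_j\leq c\,(z_1\cdots z_r)^{1/r}\leq c\kappa^{1/r}T\qquad\text{for all }j.
\]
Multiplying $\omega z$ by a fixed $\bZ$-basis of $\cO$ gives a basis of $\ell_\infty$. Its vectors lie in the $\cO$-module $\pi(L\cap Z)$ and have length at most $c\kappa^{1/r}T$. The covering radius of $L\cap Z$ is at most the sum of those of $\pi(L\cap Z)$ and $L\cap Y$. Therefore $\Lambda=T^{-1}(L\cap Z)$ has covering radius at most
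\[
c\kappa^{1/r}+R_0/T\leq cT^{-\alpha}.
\]

Let $t\in I=(-\frac\pi2,\frac\pi2)$. The part of the unit ball of $Z_\infty$ where $a\neq0$ and $\theta^\pm\leq t$ is the union of two disjoint convex sets, one for each sign of $a$. The ball is invariant under rotations of the plane with orthonormal basis $e,e^\pm$. So the volume $G(t)$ of this part is a positive constant times $t+\frac\pi2$, and is the same for both signs. By \eqref{ball} and Lemma \ref{convex}, the functions $\theta^\pm$ on $A(\Sigma)$ satisfy the hypotheses of Lemma \ref{sort}, with $\lambda=\covol(\Lambda)$ and with $\delta$ and $\eta$ constant multiples of $T^{-\alpha}$.
\end{proof}

\subsection{When every vector has a long projection to the wall}

\begin{proof}[Proof of Proposition \ref{match} if $|a(v)|\geq\kappa T$ for all $v\in A(\Sigma)$]
Divide $A(\Sigma)$ into layers according to the value of $z=\pi(v)$. We permute each layer separately. By \eqref{ball}, a layer has the form
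\[
\{z+y:\ y\in y_0+(L\cap Y),\ Q(y)\leq R^2\},\qquad R^2=T^2-Q(z),
\]
for some $y_0\in Y$. On it $a$ is constant, and $b^\pm(z+y)=\langle y,e^\pm\rangle\in[-R,R]$. We claim that the layer has a permutation $\tau$ with
\begin{equation}\label{layer}
|b^+(v)-b^-(\tau v)|\leq cT^{1-1/m}.
\end{equation}

If $R\leq R_0$, the identity works. If $R>R_0$, rescale by $1/R$, so that the lattice has covering radius at most $R_0/R$. For $t\in[-1,1]$, let $G(t)$ be the volume of the part of the unit ball of $Y_\infty$ where $\langle\cdot,e^\pm\rangle\leq t$. It does not depend on the sign. If $t,t+\eta\in[-1,1]$, the part of the ball between these two levels contains a ball of diameter $\eta$, so $G(t+\eta)-G(t)\geq c\eta^m$. Lemmas \ref{convex} and \ref{sort} therefore apply to $b^\pm/R$, with $\eta$ a constant multiple of $R^{-1/m}$. Since $R\leq T$, this proves \eqref{layer}.

Finally, $\arctan$ is $1$-Lipschitz, so
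\[
|\theta^+(v)-\theta^-(\tau v)|\leq\frac{cT^{1-1/m}}{\kappa T}=cT^{-1/(2m)}\leq cT^{-\alpha}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{fold}}\label{sec:proof}

\subsection{Gluing the tiles}

The next lemma lets us choose the matchings equivariantly.

\begin{lem}\label{trivial}
If $\gamma\in\Gamma$ preserves a seam $\Sigma$, then $\rho(\gamma)$ fixes every element of $A(\Sigma)$.
\end{lem}

\begin{proof}
The map $\rho(\gamma)$ preserves $f(\Sigma)$, hence $Z$, hence the lattice $L\cap Z$. It has finite order on this lattice because $Q$ is positive definite on $Z_\infty$. Moreover,
\[
(\rho(\gamma)-1)(L\cap Z)\subset3L\cap Z=3(L\cap Z).
\]
By Minkowski's lemma, an integer matrix of finite order that is congruent to the identity modulo $3$ is the identity.
\end{proof}

Choose one seam $\Sigma$ in each $\Gamma$-orbit, and a permutation $\tau_\Sigma$ as in Proposition \ref{match}. We can arrange that at least one of the resulting bends is nonzero, as follows. Fix a wall, a vector $v_0\in L\cap U$ with $q(v_0)>0$, and a vector $y\in L\cap Y$ with $b^-(y)\neq0$. For large $T$, the vector $v_0$ determines a seam $\Sigma_0$, which we take as one of our representatives. Let $j=\lfloor T/(2\sqrt{Q(v_0)})\rfloor$. Then $v_1=jv_0+y$ lies in $A(\Sigma_0)$, and
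\[
\theta^-(v_0)=0,\qquad0<|\theta^-(v_1)|\leq c/T.
\]
If all the bends given by $\tau_{\Sigma_0}$ are zero, follow $\tau_{\Sigma_0}$ by the transposition of $v_0$ and $v_1$. The bound in Proposition \ref{match} still holds.

Now put $\tau_{\gamma\Sigma}=\rho(\gamma)\tau_\Sigma\rho(\gamma)^{-1}$, which is well defined by Lemma \ref{trivial}. Take the disjoint union of the sets $P(C,v)$ over all tiles. For each seam $\Sigma$ and each $v\in A(\Sigma)$, glue $P(C^+,v)$ to $P(C^-,\tau_\Sigma v)$ by the identity of $\Sigma$. By \eqref{exact}, every boundary component of every tile is used exactly once. The result is a hyperbolic $(d-1)$-manifold $\widehat S_T$ without boundary.

The group $\Gamma$ acts on $\widehat S_T$ by isometries. The natural map $\widehat S_T\to\bH^d$ is equivariant, and it is proper by Lemma \ref{finite}. So the action is free, properly discontinuous and cocompact. We obtain a closed hyperbolic manifold, possibly disconnected, and a map
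\[
p:S_T=\Gamma\backslash\widehat S_T\longrightarrow M .
\]
This map is totally geodesic away from the seams, and it bends by at most $cT^{-\alpha}$ along each of them.

\begin{lem}\label{bent}
If a component $S$ of $S_T$ has a nonzero bend, then $p|_S$ is not homotopic to a totally geodesic immersion.
\end{lem}

\begin{proof}
Otherwise, a lift of $p|_S$ to the universal covers stays at bounded distance from a hyperplane $H$. Its image contains two adjacent tiles that lie in different hyperplanes. A tile with nonempty boundary is either a half-space of its hyperplane or has at least two boundary components. In both cases, its points at infinity span its hyperplane. These points lie in $\partial_\infty H$, so both tiles lie in $H$, a contradiction.
\end{proof}

\subsection{From bent hypersurfaces to minimal hypersurfaces}

\begin{lem}\label{smooth}
For large $T$, the map $p$ is homotopic to a minimal immersion $\iota:S_T\to M$ with
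\[
|\iota^*g_M-g_{S_T}|+|\nabla d\iota|\leq cT^{-\alpha}.
\]
Away from the seams, corresponding tangent planes of $p$ and $\iota$ are within $cT^{-\alpha}$ of each other in $\Gr_{d-1}M$.
\end{lem}

\begin{proof}
We first smooth $p$. Since $N$ is compact and embedded, there is $w>0$ such that distinct walls are more than $2w$ apart. So the glued seams have disjoint collars $\Sigma\times[-w,w]$ in $\widehat S_T$, with $w$ independent of $T$. By \eqref{direction}, the map to $\bH^d$ is given on such a collar by
\[
(x,t)\longmapsto(\cosh t)\,x+(\sinh t)\big(\cos\theta(t)\,\nu-\sin\theta(t)\,u\big).
\]
Here $\theta(t)$ equals $\theta^+(v)$ for $t>0$ and $\theta^-(\tau_\Sigma v)$ for $t<0$. Let $\beta=\theta^+(v)-\theta^-(\tau_\Sigma v)$. Fix a smooth function $\chi$ that is $0$ for $t\leq-w/2$ and $1$ for $t\geq w/2$. In every collar, replace $\theta(t)$ by $\theta^-(\tau_\Sigma v)+\beta\chi(t)$. This is $\Gamma$-equivariant, so it defines a smooth map $\iota_0:S_T\to M$ homotopic to $p$.

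Up to isometries, the new map on a collar depends only on $\beta$, and it does so smoothly. It commutes with the isometry group of $\Sigma$, and for $\beta=0$ it is an isometric totally geodesic embedding. Hence $\iota_0^*g_M-g_{S_T}$, $\nabla d\iota_0$, and their covariant derivatives of any fixed order are $O(T^{-\alpha})$. So is the distance between the tangent planes of $\iota_0$ and $p$.

We now perturb $\iota_0$. H\"older norms are taken on unit balls in the universal cover of $S_T$, where the induced geometry is bounded independently of $T$. For a small section $h$ of the normal line bundle, the mean curvature of the normal graph of $h$ is
\[
\mathcal H(h)=\mathcal H(0)+Jh+\mathcal R(h),\qquad J=\Delta+|\II|^2-(d-1).
\]
Here $\|\mathcal H(0)\|_{C^{0,1/2}}\leq cT^{-\alpha}$ and $\mathcal R(0)=0$. For $h,h'$ small in $C^{2,1/2}$,
\[
\|\mathcal R(h)-\mathcal R(h')\|_{C^{0,1/2}}\leq c\big(\|h\|_{C^{2,1/2}}+\|h'\|_{C^{2,1/2}}\big)\|h-h'\|_{C^{2,1/2}} .
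\]
For large $T$ we have $d-1-|\II|^2\geq1$. So $J$ is invertible, and the maximum principle gives $\|h\|_{C^0}\leq\|Jh\|_{C^0}$. By the Schauder estimates, $J^{-1}:C^{0,1/2}\to C^{2,1/2}$ has norm bounded independently of $T$. Thus $h\mapsto-J^{-1}(\mathcal H(0)+\mathcal R(h))$ is a contraction of a ball of radius $cT^{-\alpha}$ in $C^{2,1/2}$. The graph $\iota$ of its fixed point is minimal, hence smooth, and satisfies the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fold}]
Let $T$ be a large constant multiple of $\eps^{-1/\alpha}$, and let $S$ be a component of $S_T$ with a nonzero bend. By Lemma \ref{smooth}, $\iota|_S$ is minimal and its principal curvatures lie in $[-\eps,\eps]$. By Lemma \ref{bent}, it is not homotopic to a totally geodesic immersion.

It is essential by a standard observation of Thurston. A nontrivial element of the kernel of $\pi_1S\to\pi_1M$ would give a closed geodesic of the induced metric that lifts to a closed curve in $\bH^d$. That curve would have curvature less than $1$ everywhere, which is impossible at its farthest point from a given origin.

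Finally, apply Lemma \ref{finite} with $T=1$ to a compact fundamental domain $K$, and rescale. This shows that at most $cT^{\dim V_\infty}$ tiles meet $K$. Each of them meets $K$ in a set of bounded volume. So $\vol S\leq cT^{\dim V_\infty}\leq\eps^{-A}$ for a suitable $A$.
\end{proof}

\section{Equidistribution of asymptotically geodesic submanifolds}\label{sec:equi}

In this section we prove Theorem \ref{equi}. We first treat the whole of $S_T$, then its components, and then lower dimensions. By Lemma \ref{smooth}, limits of the measures attached to unions of components of $S_T$ are the same whether we use $p$ or $\iota$.

\subsection{The hypersurfaces $S_T$}

\begin{lem}\label{total}
As $T\to\infty$, the measure $\mu_{S_T}$ converges to the Liouville measure of $\Gr_{d-1}M$.
\end{lem}

\begin{proof}
Let $m_T$ be the measure on $\Gr_{d-1}\bH^d$ obtained by adding the volume measures of all tiles. It is the lift of the volume measure of $p:S_T\to M$. So it suffices to show that $T^{-\dim V_\infty}m_T$ converges to a positive multiple of the Liouville measure.

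Let $\phi$ be continuous with compact support on $\Gr_{d-1}\bH^d$. For a chamber $C$ and a spacelike vector $\xi\in\bR^{d,1}$, let $\Phi_C(\xi)$ be the integral of $\phi$ over the tangent planes of $\xi^\perp\cap\operatorname{int}C$. Put $\Phi_C(\xi)=0$ for all other $\xi$. Define $\Psi_C$ on $V_\infty$ by $\Psi_C(v)=\Phi_C(v_C)$ if $Q(v)\leq1$, and $\Psi_C(v)=0$ otherwise. Since $\Phi_C$ is invariant under scaling,
\[
\int\phi\,dm_T=\sum_C\sum_{v\in L}\Psi_C(v/T).
\]
Only finitely many chambers contribute. The function $\Psi_C$ is bounded, and it has bounded support by Lemma \ref{finite}. It is continuous except where $Q(v)=1$, where $v_C=0$, or where $v_C$ is normal to a wall. These points form a null set, so $\Psi_C$ is Riemann integrable and
\[
T^{-\dim V_\infty}\int\phi\,dm_T\longrightarrow\frac1{\covol(L)}\sum_C\int_{V_\infty}\Psi_C(v)\,dv .
\]
Here $dv$ is the volume form of $Q$.

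Write $V_\infty$ as the orthogonal sum of $f_C(\bR^{d,1})$ and a Euclidean space, whose dimension does not depend on $C$. The first component of $v$ is $f_C(v_C)$. Integrate over the second component, and use polar coordinates on the spacelike vectors of $\bR^{d,1}$. This gives
\[
\int_{V_\infty}\Psi_C(v)\,dv=c_0\int_{\langle\xi,\xi\rangle=1}\Phi_C(\xi)\,d\xi,
\]
where $d\xi$ is the invariant measure and $c_0>0$ is independent of $C$ and $\phi$. For almost every $\xi$, the sum $\sum_C\Phi_C(\xi)$ is the integral of $\phi$ over the entire hyperplane $\xi^\perp$. So the limit is a nonzero Radon measure on $\Gr_{d-1}\bH^d$ that is invariant under all isometries. Such a measure is a multiple of the Liouville measure.
\end{proof}

\subsection{Connected hypersurfaces}

\begin{proof}[Construction for $k=d-1$]
Let $\Fr M=\Gamma\backslash\SO_0(d,1)$ be the bundle of oriented orthonormal frames, with Haar probability measure $\hat\mu$. Let $S$ be a component of $S_T$, with the metric induced by $\iota$. Each orthonormal frame of $S$ extends uniquely to an oriented frame of $M$. In this way the natural probability measure on the frames of $S$ gives a measure $\hat\mu_S$ on $\Fr M$. It is the lift of $\mu_S$ that is uniform on the fibers of $\Fr M\to\Gr_{d-1}M$.

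The frame flow of $S$ preserves its natural measure. For bounded times it stays within $O(\|\II_S\|_{L^\infty})$ of the frame flow of $M$. Hence any limit of measures $\hat\mu_S$ with $T\to\infty$ is invariant under the frame flow of $M$.

Choose a component $S$ of $S_T$ at random, with probability proportional to volume, and let $\mathbf P_T$ be the law of $\hat\mu_S$. This is a probability measure on the compact metrizable space of probability measures on $\Fr M$. Let $\mathbf P$ be a limit of $\mathbf P_{T_n}$ for some $T_n\to\infty$. By the previous paragraph, $\mathbf P$ is supported on invariant measures. By Lemma \ref{total}, its barycenter is $\hat\mu$. The frame flow is ergodic for $\hat\mu$ by Moore's theorem \cite{Mo}, so $\hat\mu$ is an extreme point of the set of invariant probability measures. Thus $\mathbf P$ is the point mass at $\hat\mu$. We can therefore choose components $S_n$ of $S_{T_n}$ with $\hat\mu_{S_n}\to\hat\mu$. The bounds on the minimal immersions $\iota_n=\iota|_{S_n}$ come from Lemma \ref{smooth}.
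\end{proof}

\subsection{Submanifolds of higher codimension}

\begin{lem}\label{inherit}
For large $n$, the hyperbolic manifold $S_n$ just constructed is foldable.
\end{lem}

\begin{proof}
The tangent planes of hyperplanes that cross a wall transversally form a nonempty open subset of $\Gr_{d-1}M$. A component of $S_T$ without seams misses this set. So for large $n$, the seams of $S_n$ form a nonempty closed embedded totally geodesic hypersurface of $S_n$. Lift $p|_{S_n}$ to the universal covers and compose with $f$. The resulting map is equivariant for $\rho\circ p_*$. It is an isometric embedding on each chamber, since the chambers are copies of tiles. The image of a wall is $f(\Sigma)$ for a seam $\Sigma$. Its span is the orthogonal complement of $Z_1$ in $V_1$, which is defined over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
We construct the submanifolds by induction on $d-k$. The case $d-k=1$ was done above. Let $k\leq d-2$, and let $\iota_n:S_n\to M$ be the hypersurfaces from that case. By Lemma \ref{inherit} and induction, each $S_n$ with $n$ large has a sequence of $k$-dimensional immersions $\iota_{n,j}$ as in the theorem.

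Let $\lambda_n$ be the image under $d\iota_n$ of the Liouville measure of $\Gr_kS_n$. A uniformly chosen $k$-plane in a uniformly chosen hyperplane is uniformly distributed. Since the $\iota_n$ equidistribute and are asymptotically isometric, $\lambda_n$ converges to the Liouville measure of $\Gr_kM$. If $j(n)$ grows fast enough, the compositions $\iota_n\circ\iota_{n,j(n)}$ therefore equidistribute. They satisfy the required bounds by the chain rule.

It remains to prove the last statement, so let $M$ be non-arithmetic. By \cite[Theorem 1.1]{BFMS}, it has finitely many maximal proper closed totally geodesic submanifolds of dimension at least two. Let $E$ be their union. Suppose that a member $S$ of our sequence is homotopic to a totally geodesic immersion, which necessarily has image in $E$. On a lift of $S$ to $\bH^d$, the distance to the corresponding $k$-plane is $\pi_1S$-invariant, so it attains a maximum $t$. If $t>0$, the boundary of the $t$-neighborhood of that plane has principal curvatures at least $\tanh t$, and the lift touches it from inside. Hence $\tanh t\leq\|\II_S\|_{L^\infty}$. If this happened for infinitely many members of the sequence, they would lie in shrinking neighborhoods of $E$, contradicting equidistribution.
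\end{proof}

\end{document}
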